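# Coexistence of extended and localized states in non-Hermitian Anderson networks of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonreciprocal chain with one end tied back into its bulk carries extended and localized states together. With disorder, the evidence for this coexistence has been numerical. Here we treat analytically every finite graph of long nonreciprocal chains, with vanishing, random or quasi-periodic potential. For generic lengths, and for all lengths in the random case, we prove that the limiting spectrum is a mixture of an open-chain spectrum and finitely many nested ring spectra, selected by an optimal packing of cycles. The mobility edge does not depend on the graph. The fraction of extended states is the largest fraction of sites covered by disjoint directed cycles, times the spectral weight inside the mobility edge. We also obtain exact integer counts, transition points and winding numbers.

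## I. Introduction

A random potential localizes all states of a one-dimensional Hermitian lattice [1], and the Aubry–André potential localizes them all at a single threshold [2]. Neither model has a mobility edge. Hatano and Nelson found that asymmetric hopping on a ring produces one [3], and the transition was later related to a spectral winding number [4]. Goldsheid and Khoruzhenko derived the limiting spectrum of the ring [5], Goldsheid and Sodin analyzed its real eigenvalues [6], and Wang et al. treated strictly ergodic potentials on the line [7].

Yuce and Ramezani introduced mixed boundary conditions (MBC), in which site $N$ of an open chain is joined to a bulk site $p$ [8]. They reported $N-p+1$ extended states in the clean lattice, and found numerically that these coexist with skin states up to a critical disorder. Longer-range hopping can give a similar coexistence [9]. For general graphs, the closest work is that of Davies and Incani, who used covers by disjoint cycles to find limiting eigenvalue curves for one-way channels without disorder [10]. Special clean networks were studied in Ref. [11]. The link between eigenvalue asymptotics and optimal assignments is known from tropical algebra [12].

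In this work we allow an arbitrary graph, hopping in both directions, and disorder. We determine the limiting spectrum (Theorem 1), classify the eigenstates (Theorem 2), and count the extended ones exactly (Theorem 3). For MBC this proves the coexistence and corrects the count: it is $N-p+1$ for $J_L>2J_R$, but $N-p-1$ for $J_R<J_L<2J_R$. Other graphs show effects that MBC cannot. Localized states can form nested complex loops, and arbitrarily weak disorder can double the number of extended states.

## II. Model

Fix a finite connected graph with directed edges, allowing multiple edges and self-loops. We call its vertices junctions, including free ends. Edge $a$ runs from its source $s_a$ to its head $h_a$. It is replaced by a chain with $N_a$ bonds and $n_a=N_a-1$ interior sites, numbered so that $\psi_{a,0}=\psi_{h_a}$ and $\psi_{a,N_a}=\psi_{s_a}$. The equation $H\psi=E\psi$ reads

$$
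\begin{aligned}
J_R\psi_{a,n-1}+J_L\psi_{a,n+1}+V_{a,n}\psi_{a,n}&=E\psi_{a,n},\\
J_L\sum_{h_a=v}\psi_{a,1}+J_R\sum_{s_a=v}\psi_{a,n_a}+V_v\psi_v&=E\psi_v .
\end{aligned}\tag{1}
$$

We take $J_L>J_R>0$, in units where $J_L=e^{g}$ and $J_R=e^{-g}$. The total number of sites $N$ tends to infinity with $N_a/N\to\ell_a>0$. The MBC lattice consists of a self-loop at site $p$ and a chain from $p$ to the free end.

The potential is real, with $|V|\le V_*$. Put $\Sigma=[-2-V_*,2+V_*]$. Let $H^0_{[m,n]}$ be the Hermitian matrix with unit couplings on the sites $m,\dots,n$ of a chain. Write

$$D[m,n]=\det(E-H^0_{[m,n]}),\qquad D_a=D[1,n_a],\qquad G_a=(E-H^0_{[1,n_a]})^{-1},$$

with empty determinants equal to 1. We assume that on every chain the eigenvalue distribution of $H^0_{[1,n]}$ converges to the same measure $\nu$ as $n\to\infty$, uniformly in $N$. We also assume that the Lyapunov exponent

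$$\gamma(E)=\int\ln|E-x|\,d\nu(x)\tag{2}$$

is continuous on the real axis. It increases strictly with $|\mathrm{Im}\,E|$, so by Dini's theorem it is continuous in the plane. These assumptions hold in three standard cases.

* **Clean lattice.** Here $V=0$ and $\gamma=\ln|z|$, where $E=z+1/z$ and $|z|\ge1$.
* **Anderson model.** The potentials are independent and identically distributed with a density bounded by $b$, and each chain uses the first $n_a$ terms of its own sequence. The ergodic theorem gives $\nu$, and Wegner's estimate bounds its density by $b$ [13]. Statements about this model hold almost surely.
* **Aubry–André model.** Here $V_{a,n}=V_0\cos(2\pi\beta n+\theta_a)$, with $\beta$ irrational and arbitrary phases. Unique ergodicity gives $\nu$. Bourgain and Jitomirskaya proved that $\gamma$ is continuous and equals $\max\{0,\ln(V_0/2)\}$ on the support of $\nu$ [14].

Below, $c$ and $C$ are positive constants independent of $N$, and $X\asymp Y$ means $cY\le X\le CY$.

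A *cycle* is a closed path, with a sense of traversal, that repeats no junction and no chain. A *packing* $\mathcal C$ is a possibly empty set of cycles with no common junction. Put $\sigma_a=+1$ if it traverses chain $a$ along the arrow, $\sigma_a=-1$ if against it, and $\sigma_a=0$ otherwise. Define

$$L(\mathcal C)=\sum_a|\sigma_a|\ell_a,\qquad F(\mathcal C)=\sum_a\sigma_a\ell_a .$$

The packing is *directed* if no $\sigma_a$ is negative. Let $L^*$ be the largest length $L$ of a directed packing. We call the lengths *generic* if packings that use different sets of chains have different $L$. This always holds for MBC, where $L^*=1-\lim p/N$.

**Reduction to the junctions.** On compact sets disjoint from $\Sigma$, resolvent entries of Hermitian segments are bounded. Diagonal entries are also bounded away from zero, because the reciprocal of each is $E-V_n$ minus at most two such entries. On these sets we have, uniformly,

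$$\gamma>0,\qquad |D[1,n]|\asymp|D[2,n]|=e^{n\gamma+o(n)}.\tag{3}$$

The growth rate follows from the definition of $\nu$. Since $1/D[1,n]$ is a resolvent entry, $\gamma\ge0$, and the minimum principle makes this strict.

The determinants have real zeros, so their moduli increase with $|\mathrm{Im}\,E|$. Comparing with a nearby nonreal energy and using the continuity of $\gamma$ gives, on any bounded set of energies,

$$|D[1,n]|+|D[2,n]|\le C_\epsilon e^{n(\gamma+\epsilon)}.\tag{4}$$

The substitution $\psi_{a,n}=e^{-gn}\phi_n$ turns the first line of Eq. (1) into the Hermitian recurrence. For $E\notin\Sigma$ its solution is

$$\psi_{a,n}=A_n\psi_{s_a}+B_n\psi_{h_a},\qquad A_n=e^{g(N_a-n)}G_a(n,n_a),\qquad B_n=e^{-gn}G_a(n,1),\tag{5}$$

where $G_a(n,n_a)=D[1,n-1]/D_a$ and $G_a(n,1)=D[n+1,n_a]/D_a$. The junction equations become

$$d_v\psi_v=\sum_{h_a=v}\tau_a^+\psi_{s_a}+\sum_{s_a=v}\tau_a^-\psi_{h_a},\qquad \tau_a^\pm=\frac{e^{\pm gN_a}}{D_a},\tag{6}$$

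$$d_v=E-V_v-\sum_{h_a=v}G_a(1,1)-\sum_{s_a=v}G_a(n_a,n_a).$$

Call a compact set disjoint from $\Sigma$ *regular* if all $|d_v|\ge c$ on it for large $N$. Every compact set off the real axis is regular, because $|\mathrm{Im}\,d_v|\ge|\mathrm{Im}\,E|$.

By the Schur formula, $\det(E-H)$ is $\prod_aD_a$ times the determinant of the system (6). Expand the latter in permutations. Each term is a packing, possibly accompanied by round trips along single chains. A round trip replaces a factor $d_ud_v$ by $-D_a^{-2}$, which is exponentially small by Eq. (3). On regular sets we therefore have

$$\det(E-H)=\prod_aD_a\sum_{\mathcal C}T_{\mathcal C},\qquad T_{\mathcal C}=\pm\big(1+O(e^{-cN})\big)\prod_{v\notin\mathcal C}d_v\prod_{a\in\mathcal C}\tau_a^{\sigma_a},\tag{7}$$

$$|T_{\mathcal C}|=\exp\{N[gF(\mathcal C)-\gamma(E)L(\mathcal C)+o(1)]\}.\tag{8}$$

**The spectrum.** The largest exponent in Eq. (8) is $f(\gamma(E))$, where

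$$f(t)=\max_{\mathcal C}\,[gF(\mathcal C)-tL(\mathcal C)]=\sum_{k=1}^Kw_k\max\{t_k-t,0\},\qquad t>0.\tag{9}$$

The second form defines the breakpoints $g\ge t_1>\dots>t_K>0$ and the weights $w_k>0$. It exists because $f$ is convex, piecewise linear and zero for $t\ge g$. The slope of $f$ is $-L$ for an optimal packing, so $\sum_kw_k\le1$. If there is a directed cycle, then $t_1=g$ and $w_1=L^*$. Otherwise all $t_k<g$.

Let $\mu_t=(2\pi)^{-1}\nabla^2\max\{\gamma,t\}$. This is the limiting eigenvalue distribution of a ring with asymmetry $t$ [5].

**Theorem 1.** *Suppose that the lengths are generic, or that the potential is of Anderson type. Then the eigenvalue distribution of $H$ converges weakly to*

$$\mu=\Big(1-\sum_kw_k\Big)\nu+\sum_kw_k\,\mu_{t_k}.\tag{10}$$

*Proof.* Fix a nonreal $E$ for which $t=\gamma(E)$ is not a breakpoint. This excludes only a set of zero area. We show that

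$$N^{-1}\ln|\det(E-H)|\to t+f(t).\tag{11}$$

All packings optimal at $t$ have the same length $-f'(t)$. Each of their cycles has $gF\ge tL>0$, since otherwise deleting it would increase the value. Reversing a cycle changes the sign of its $F$, so an optimal packing is determined by the chains it uses. For generic lengths it is therefore unique. One term then dominates Eq. (7), and Eq. (11) follows.

With arbitrary lengths, Eq. (7) still gives the upper bound, but tied terms could cancel. We show that in the Anderson model they do not. Choose an optimal packing $\mathcal C$. The determinant is a polynomial $P$, affine in each of the $m$ variables $V_{a,1}$ with $a\notin\mathcal C$. Up to sign, the coefficient $P_0$ of their product is the determinant of the lattice with these $m$ sites deleted.

Equation (7) applies to that lattice too. Each cut chain contributes $D[2,n_a]$, the modified $d_v$ obey the same bounds, and only cycles of $\mathcal C$ remain. Now $\mathcal C$ is the unique optimum, so $|P_0|=e^{N[t+f(t)+o(1)]}$.

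For a random variable $V$ with density at most $b$, and constants $X,Y$, we have $\mathbb P(|VX+Y|<\delta|X|)\le2b\delta$. Applying this to one variable at a time gives

$$\mathbb P(|P|<\delta^m|P_0|)\le2mb\delta .$$

With $\delta=N^{-2}$, the Borel–Cantelli lemma gives Eq. (11) almost surely. By Fubini's theorem, almost surely it holds for almost every $E$.

The eigenvalues are uniformly bounded, so the left side of Eq. (11) is bounded in $L^2_{\rm loc}$ and hence converges in $L^1_{\rm loc}$. Finally,

$$t+f(t)=\Big(1-\sum_k w_k\Big)t+\sum_k w_k\max\{t,t_k\}.$$

Taking the Laplacian proves Eq. (10). ∎

We recall the structure of $\mu_t$ [5]. It vanishes where $\gamma<t$ and equals $\nu$ where $\gamma>t$. Over each maximal real interval $I$ on which $\gamma<t$, the curve $\gamma=t$ has two conjugate arcs, with line density $|\nabla\gamma|/2\pi$. By the Cauchy–Riemann equations, the mass of an arc is the change of $(2\pi)^{-1}\int\arg(E-x)\,d\nu(x)$ along it, which is $\nu(I)/2$ in modulus. Thus the nonreal mass of $\mu_t$ is $\nu\{\gamma<t\}$.

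The numbers $t_k$ need not be the mean asymmetry of any cycle. Take a self-loop of length $1/6$ at $u$, and two chains from $u$ to $v$ of lengths $2/3$ and $1/6$. The two cycles share $u$, so $f(t)=\max\{0,(g-t)/6,\ g/2-5t/6\}$ and

$$\mu=\tfrac16\nu+\tfrac16\mu_g+\tfrac23\mu_{g/2}.\tag{12}$$

The inner loop corresponds to $g/2$, although the cycles have mean asymmetries $g$ and $3g/5$.

**The eigenstates.** Normalize right eigenstates by $\max|\psi|=1$, and recall the inverse participation ratio $\mathrm{IPR}=\sum|\psi|^4/(\sum|\psi|^2)^2$. The next theorem does not require generic lengths.

**Theorem 2.** *Fix $\delta>0$ and a regular set $Q$. The following hold for large $N$.*

*(a) Skin states. If $\gamma(E)\le g-\delta$, then $|\psi_{a,n}|\le Ce^{-\delta n/2}$ on every chain. In particular $\mathrm{IPR}\ge c$.*

*(b) Extended states. Suppose $E\in Q$ and $\gamma(E)\to g$. Then there is a directed cycle such that $|\psi|\ge e^{-o(N)}$, except at $o(N)$ sites, on every chain whose source lies on that cycle.*

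*(c) Anderson states. No eigenvalue in $Q$ has $\gamma(E)\ge g+\delta$. In the Anderson model, every state with $\gamma(E)\ge g+2\delta$ satisfies*

$$|\psi_y|\le\exp\{-c[\mathrm{dist}(y,X)-C\ln N]\},$$

*where $X$ consists of the junctions and at most one further site.*

*(d) If $E\in Q$ and $H^T\tilde\psi=E\tilde\psi$, then $\rho_y=\tilde\psi_y\psi_y$ satisfies $\max_y|\rho_y|\le CN^{-1}\sum_y|\rho_y|$.*

*Proof of (a).* For $n\ge2$ the Hermitian recurrence gives $\phi_n=\phi_1D[1,n-1]-\phi_0D[2,n-1]$, with $|\phi_0|\le1$ and $|\phi_1|\le e^g$. Apply Eq. (4) with $\epsilon=\delta/2$.

*Proof of (b).* By Eq. (3), $|A_n|$ and $|\tau_a^+|$ are $e^{o(N)}$. Also $|B_n|\le Ce^{-gn}$ and $|\tau_a^-|\le e^{-cN}$. Equation (5) shows that some junction has $|\psi_v|\ge e^{-o(N)}$.

By Eq. (6), every such junction is the head of a chain whose source obeys a bound of the same form. Following these chains upstream, we revisit a junction after a bounded number of steps and obtain a directed cycle. On a chain whose source lies on this cycle, Eq. (5) gives $|\psi_{a,n}|\ge e^{-o(N)}-Ce^{-gn}$.

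*Proof of (c).* Since $F\le L$, the empty packing dominates Eq. (7) wherever $\gamma\ge g+\delta$. This proves the first claim. Eigenvalues with $\gamma(E)\ge g+2\delta$ thus approach the real axis, and $\gamma(\mathrm{Re}\,E)\ge g+\delta$ for large $N$.

We now adapt the standard two-box argument, using two known estimates. The first is the large-deviation bound of Le Page and Tsay, as stated in Ref. [15]: for each $\epsilon>0$ and large $r$,

$$\mathbb P\big(\big|r^{-1}\ln|D[1,r](x)|-\gamma(x)\big|\ge\epsilon\big)\le e^{-cr},$$

uniformly for $x$ in a compact real set. The second is Wegner's bound: a segment of $r$ sites has an eigenvalue within $\epsilon$ of $x$ with probability at most $Cr\epsilon$ [13].

Cover the relevant values of $\mathrm{Re}\,E$ by a fixed finite union $S$ of compact intervals on which $\gamma\ge g+3\delta/4$. Put $r=\lceil\kappa\ln N\rceil$. A site $n$ farther than $r$ from all junctions has the box $I=[n-r,n+r]$. Call $n$ *bad at* $x\in S$ if

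$$\min\{|D[n-r,n-1](x)|,\,|D[n+1,n+r](x)|\}\le e^{(g+\delta/2)r}$$

or if $H^0_I$ has an eigenvalue within $e^{-\delta r/4}$ of $x$. For fixed $x$ this has probability at most $e^{-cr}$.

The set of $x$ at which $n$ is bad is a union of $O(r)$ closed intervals. If two such sets meet, one contains an endpoint of the other. Disjoint boxes are independent, so their bad sets meet with probability $O(re^{-cr})$. For large $\kappa$, the sum over all pairs of boxes is summable in $N$. Hence, almost surely for large $N$, at every $x\in S$ all bad sites lie within distance $2r$ of one site.

Let $G_I=(E-H^0_I)^{-1}$. Then $G_I(n,n+r)=G_I(n,n)/D[n+1,n+r]$, and similarly at the other end. Passing from $\mathrm{Re}\,E$ to $E$ increases both the determinants and the distance to the spectrum of $H_I^0$. If $n$ is not bad at $\mathrm{Re}\,E$, solving the recurrence in its box therefore gives

$$|\psi_{a,n}|\le2e^{g}e^{-\delta r/4}\max_\pm|\psi_{a,n\pm(r+1)}| .$$

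This can be iterated as long as the distance from $X$ exceeds $2r$, which proves the bound.

*Proof of (d).* The vector $\tilde\psi$ obeys Eq. (5) with $g\to-g$. Put $j_a^+=\tilde\psi_{h_a}\tau_a^+\psi_{s_a}$ and $j_a^-=\tilde\psi_{s_a}\tau_a^-\psi_{h_a}$. Using $G_a(n,1)G_a(n,n_a)=G_a(n,n)/D_a$, we find

$$\rho_{a,n}=(j_a^++j_a^-)G_a(n,n)+\rho_{h_a}G_a(n,1)^2+\rho_{s_a}G_a(n,n_a)^2 .$$

Let $j=\max_{a,\pm}|j_a^\pm|$. Multiplying Eq. (6) by $\tilde\psi_v$ gives $|\rho_v|\le Cj$, so $|\rho|\le Cj$ everywhere.

Moreover, $|j_a^+j_a^-|=|\rho_{h_a}\rho_{s_a}/D_a^2|\le Cj^2e^{-cN}$. On a chain attaining $j$ we thus have $|j_a^++j_a^-|\ge j/2$. There $|G_a(n,n)|\ge c$, while the moduli of the last two terms sum to at most $Cj$ because $\|G_a\|\le C$. Hence $\sum|\rho|\ge cNj$. ∎

The mobility edge is therefore the curve $\gamma(E)=g$ on every graph. Under the hypotheses of Theorem 1, the weights that $\mu$ gives to its interior, its nonreal part and its exterior are

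$$
\begin{aligned}
f_{\rm skin}&=(1-L^*)\,\nu\{\gamma<g\},\\
f_{\rm ext}&=L^*\,\nu\{\gamma<g\},\\
f_{\rm out}&=\nu\{\gamma>g\}.
\end{aligned}\tag{13}
$$

The remainder $\nu\{\gamma=g\}$ vanishes for all but countably many $g$. By the minimum principle, $\nu\{\gamma<g\}>0$ exactly when $\min\gamma<g$. Thus **extended and skin states coexist in finite fractions if and only if $0<L^*<1$ and $\min\gamma<g$.** For MBC, the states in (b) extend over both the ring and the tail. States on inner loops, such as the one in Eq. (12), have complex energies but are skin states.

For random potentials, "extended" means the absence of exponential decay. Right eigenstates are expected to have random-walk profiles [16,17], so we do not claim $\mathrm{IPR}\asymp1/N$ for them. Part (d) establishes on every graph the delocalization of the left–right product that Hatano and Nelson emphasized for the ring [18]. For clean and quasi-periodic lattices we can say more.

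**Lemma.** *Suppose the lengths are generic and $|D[1,n]|\asymp e^{n\gamma}$ uniformly on a regular set $Q$. For small fixed $\epsilon$ and large $N$, every eigenstate with $E\in Q$ and $|\gamma(E)-g|\le\epsilon$ has $\mathrm{IPR}\asymp1/N$.*

*Proof.* For small $\epsilon$, packings that are not directed are exponentially small in Eq. (7). A directed packing with $M$ sites has $|T_{\mathcal C}|\asymp e^{(g-\gamma)M}$. If $N|\gamma-g|$ exceeds a large constant, either the empty packing or the longest directed one dominates. Hence eigenvalues satisfy $|\gamma-g|\le C/N$.

It follows that $|A_n|\asymp|\tau_a^+|\asymp1$. The proof of Theorem 2(b) now holds with constants in place of $e^{o(N)}$, so $|\psi|\ge c$ on at least $cN$ sites. Therefore $1/N\le\mathrm{IPR}\le1/\sum|\psi|^2\le C/N$. ∎

**Exact number of extended states.** Let $\Delta$ be the larger of 2 and the maximal junction degree.

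**Theorem 3.** *Suppose the lengths are generic and there is a directed cycle. Let $\mathcal C_1$ be the longest directed packing and $\Lambda$ its number of sites. For small fixed $\epsilon$ and all large $N$, let $\mathcal N$ count with multiplicity the eigenvalues in $\mathcal A=\{|\gamma-g|\le\epsilon\}$.*

*(a) In a clean lattice with no junction of degree exactly $1+J_L/J_R$,*

$$\mathcal N=\Lambda-2\,\#\{v\in\mathcal C_1:\deg v>1+J_L/J_R\}.\tag{14}$$

*These states have $\mathrm{IPR}\asymp1/N$. All others are exponentially localized at junctions.*

*(b) For any potential such that $\gamma<g$ on $I_0=[-\Delta-V_*,\Delta+V_*]$, we have $\mathcal N=\Lambda$.*

*Proof.* In both cases $\mathcal A$ is an annulus surrounding $\Sigma$. We first check that it is regular and find the winding number $q_v$ of $d_v$ around it.

In case (a), $d_v\to z-(\deg v-1)/z$ uniformly on $\mathcal A$, and $|z|^2$ is close to $J_L/J_R$ there. So $\mathcal A$ is regular, with $q_v=1$ if $\deg v-1<J_L/J_R$ and $q_v=-1$ otherwise.

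In case (b), $1/d_v$ is the central resolvent entry of a Hermitian star, built from $v$ and one chain for each chain end at $v$. Its spectrum lies in $I_0$, so $|d_v|\ge\mathrm{dist}(E,I_0)$. Outside $I_0$ the function $d_v$ has no zeros or poles, and $d_v\sim E$ at infinity. Hence $q_v=1$.

The empty packing dominates Eq. (7) on the outer boundary of $\mathcal A$, and $\mathcal C_1$ dominates on the inner boundary. Each $D_a$ winds $n_a$ times on both. The argument principle gives

$$\mathcal N=\sum_{a\in\mathcal C_1}n_a+\sum_{v\in\mathcal C_1}q_v ,$$

which proves both counts.

In the clean lattice $D[1,n]=(z^{n+1}-z^{-n-1})/(z-z^{-1})$, so the Lemma applies on $\mathcal A$. Inside the annulus Theorem 2(a) applies. Outside it, Eq. (5) holds with $|A_n|\le Ce^{-\epsilon(N_a-n)}$ and $|B_n|\le Ce^{-gn}$. ∎

For MBC, $\Lambda=N-p+1$ and the junction has degree three. The count of Ref. [8] is therefore correct for $J_L>2J_R$. For $J_R<J_L<2J_R$ it is $N-p-1$.

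**Random potential.** Take the uniform distribution on $[-W/2,W/2]$ and restore the units. The condition $\min\gamma<g$ becomes

$$\min_E\int\ln|E-x|\,d\nu(x)<\ln J_L .$$

It involves neither $p/N$ nor the graph, so the dependence of the critical disorder on $p$ seen in Ref. [8] is a finite-size effect.

Since $\nu$ has density at most $1/W$, the integral is at least $W^{-1}\int_{-W/2}^{W/2}\ln|x|\,dx=\ln(W/2e)$. Thus $f_{\rm ext}=0$ whenever

$$W\ge2eJ_L\approx5.44\,J_L .$$

This constant is sharp. As $J_R\to0$, $\nu$ tends to the uniform distribution while keeping its density bound, so the integral at $E=0$ tends to $\ln(W/2e)$.

Disorder can also create extended states. Take two junctions, a self-loop at each, and one chain in each direction between them, all four with the same $N_a$. Without disorder, all $D_a=D$ and $d_v=d$ coincide, and Eq. (6) gives exactly

$$\det(E-H)=D^2\,(Dd)\,[Dd-4\cosh(gN_a)] .$$

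Only the last factor has nonreal zeros, and it contributes $\tfrac14\mu_g$. So $f_{\rm ext}=1/4$, although $L^*=1/2$. In particular, the hypothesis of Theorem 1 cannot simply be dropped.

For every sufficiently small $W>0$, however, $\gamma<g$ on $\Sigma$, and Eq. (13) gives $f_{\rm ext}=1/2$. Arbitrarily weak disorder doubles the extended fraction.

**Quasi-periodic potential.** Take generic lengths. Since $\gamma$ is constant on the support of $\nu$, loop $k$ carries its full weight $w_k$ for

$$V_0<2\sqrt{J_LJ_R}\;e^{t_k},$$

and no weight otherwise. In particular $f_{\rm ext}=L^*$ for $V_0<2J_L$, and $f_{\rm ext}=0$ for $V_0\ge2J_L$. The ring threshold [19] is thus exact on every such graph with a directed cycle. In example (12), the nonreal fraction drops from $5/6$ to $1/6$ at $V_0=2J_L^{3/4}J_R^{1/4}$, and to zero at $V_0=2J_L$.

For Diophantine $\beta$, such as the golden mean, the Lemma applies on every regular set. To see this, let $u(\theta)$ be minus the logarithm of the modulus of the endpoint resolvent entry of the half-infinite Hermitian chain with phase $\theta$. It is smooth in $\theta$, uniformly on compact sets disjoint from $\Sigma$. By the resolvent identity, the finite and half-infinite entries differ by $O(1/|D[1,n]|)$. Hence

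$$\ln\big|D[1,n]/D[1,n-1]\big|=u(\theta_a+2\pi\beta n)+O(e^{-cn}).$$

The mean of $u$ is $\gamma$ by Eq. (3). Summing its Fourier series along the chain gives

$$\big|\ln|D[1,n]|-n\gamma\big|\le C+\sum_{m\ne0}\frac{|\hat u_m|}{|\sin\pi m\beta|}<\infty .$$

The states on the outer loop, at any fixed distance from the real axis, therefore have $\mathrm{IPR}\asymp1/N$.

**Winding numbers.** On one bond of chain $a$, replace $J_L$ by $J_Le^{i\Phi}$ and $J_R$ by $J_Re^{-i\Phi}$, and define

$$\omega_a(E_B)=\frac1{2\pi i}\int_0^{2\pi}\partial_\Phi\ln\det[E_B-H(\Phi)]\,d\Phi .$$

The flux multiplies $T_{\mathcal C}$ by $e^{i\sigma_a\Phi}$. Take generic lengths and a nonreal $E_B$ on none of the curves $\gamma=t_k$. One term dominates for all $\Phi$, so for large $N$

$$\omega_a(E_B)=\sigma_a\ \text{ of the packing that is optimal at }t=\gamma(E_B).$$

The winding numbers thus identify the optimal packing. On a graph with a directed cycle, they are nonzero for some such $E_B$ exactly when $\min\gamma<g$. This proves that the topological transition coincides with the disappearance of the extended fraction.

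Finally, consider $J_R>J_L$. Exchanging the two couplings reverses all arrows and replaces $H$ by $H^T$. All three theorems apply to the reversed graph, and the spectrum is unchanged at every $N$. Under MBC the skin states move to site $p$. The additional loops of localized states described for this case in Ref. [8] are not part of the limiting spectrum.

## III. Conclusion

We have shown that coexistence in a network of nonreciprocal chains is governed by two separate inputs. The Lyapunov exponent of a single Hermitian chain fixes the mobility edge and the critical potential. An optimal packing of cycles fixes the number of spectral loops, their weights and their winding numbers. Together they give the fractions (13) and the exact count (14), with mixed boundary conditions as the simplest case.

The analysis assumes a fixed graph whose chains all grow in proportion to $N$. It does not classify states at the real points of the mobility edge, and it proves localization of the bulk states outside that edge only for random potentials. For nonrandom potentials with nongeneric lengths, cancellations can change the spectrum and must be examined separately.
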